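\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{hyp}[theorem]{Assumption}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\ff}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\hh}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\rrb}{\rrbracket}
\newcommand{\btau}{\boldsymbol\tau}
\newcommand{\bxi}{\boldsymbol\xi}

\title{\Large\bf A short proof of the enlargement of filtration formula of Jeanblanc, Li and Song}
\author{Claude}
\date{Autonomous unpublished manuscript}

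\begin{document}
\maketitle

\begin{abstract}
Let $\GG$ be an enlargement of a filtration $\ff$ which agrees, on each cell $D_i$ of a finite partition, with another enlargement $\ff^i$. Jeanblanc, Li and Song expressed the $\GG$-drift of an $\ff$-martingale through its decompositions in the filtrations $\ff^i$. We give a short proof of their theorem, integrability assertion included, by computing in two ways the drift of the martingale conditionally on $D_i$. The formula for the enlargement with re-ordered random times follows.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $(\Omega,\F,\PP)$ is a complete probability space and filtrations satisfy the usual conditions. We write $H\centerdot X$ for a stochastic or Stieltjes integral, $X^T$ for $X$ stopped at $T$, and $X^*_t=\sup_{s\le t}|X_s|$. Integrals, brackets and processes of finite variation are c\`adl\`ag and null at $0$. Processes are identified when they differ only on an evanescent set. The \emph{drift} of a special semimartingale $X$ is the predictable process of finite variation $A$ for which $X-A$ is a local martingale.

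Let $\ff\subset\GG$ be two filtrations and $M$ an $\ff$-martingale. The basic problem of the theory of enlargement is to decide whether $M$ is a $\GG$-semimartingale and, if so, to find its drift. Jeanblanc, Li and Song \cite{JLS} solved it when $\Omega$ is divided into cells $D_1,\dots,D_k$ and $\GG$ agrees on $D_i$ with a filtration $\ff^i$ in which the decomposition of $M$ is known. The present proof of their theorem rests on the following classical fact (see \cite[I.4.22--23]{JS}).

\begin{pro}\label{special}
A semimartingale $X$ with $X_0=0$ is special if and only if $X^*$ is locally integrable. Its drift is then unique and has locally integrable variation.
\end{pro}

The proof in \cite{JLS} first decomposes $M$ in a larger filtration $\wh\ff$, the direct sum of the $\ff^i$. It then applies Stricker's theorem \cite{St} and projects the decomposition on $\GG$. The projection is the delicate part. Localizing sequences and increasing processes are transferred from $\wh\ff$ to $\GG$, and the paths of the transferred processes are shown to be regular \cite[Lemmas 2.10 and 2.11]{JLS}. These processes may explode when $\wt N^i_t=\PP(D_i\,|\,\G_t)$ reaches zero, so an auxiliary measure is needed to subtract them. Finally, integrability is obtained by a passage to the limit, and the drift is identified separately before, at and after that time.

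We compare $\GG$ with $\ff^i$ directly. On the probability space $D_i$, endowed with $\PP(\,\cdot\,|\,D_i)$, they are the same filtration, so $M$ has only one drift there. Put $N^i_t=\PP(D_i\,|\,\F^i_t)$, and let $B^i$ be the $\ff^i$-drift of $N^iM$ and $\wt B^i$ the $\GG$-drift of $\wt N^iM$. One Girsanov computation, used once for each filtration, gives
\begin{equation}\label{idea}
\frac{1}{N^i_-}\centerdot B^i=\frac{1}{\wt N^i_-}\centerdot \wt B^i\qquad\text{on }D_i .
\end{equation}
The right-hand side is the transferred process of \cite{JLS} in closed form. Its path regularity, and the integrability of $\wt N^i_-$ against it, can be read from this expression. Since $\sum_i\wt N^i=1$, the $\GG$-drift of $M$ is $\sum_i\wt B^i$, and this is the theorem. The argument does not pass through $\wh\ff$, and it needs neither the two transfer lemmas nor the auxiliary measure.

The ingredients are known. Conditioning on the cells of a partition goes back to Jacod and Meyer \cite{M}. Our Girsanov computation is a case of Lenglart's theorem \cite{L}, which we prove in the form needed. Changes of measure have been used to derive enlargement formulas by Yoeurp \cite{Y}, Song \cite{S} and Kardaras \cite{K}, among others. The products $N^iM$ and $\wt N^iM$, and the final summation, are taken from \cite{JLS}. Our contribution is to obtain \eqref{idea} first, from uniqueness of the drift, and to deduce everything else from it. All numbering and comparisons refer to the arXiv text \cite{JLS}. We have not had access to the full text of the journal version \cite{JLS2}, and we know of no other proof.

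Section \ref{main} contains the statements and their proofs. Section \ref{appl} recalls how they apply to several random times.

\section{The setup and the main results}\label{main}

For a $\sigma$-algebra $\cH$ and an event $D$, let $\cH\cap D=\{A\cap D:A\in\cH\}$ be the trace of $\cH$ on $D$. The following is Assumption 2.2 of \cite{JLS}.

\begin{hyp}\label{g}
The filtrations $\GG,\ff^1,\dots,\ff^k$ contain $\ff$, the events $D_1,\dots,D_k$ form a partition of $\Omega$, and $\G_t\cap D_i=\F^i_t\cap D_i$ for all $t\ge0$ and all $i$.
\end{hyp}

Null cells contribute nothing to the formulas below and are ignored. We fix an $\ff$-local martingale $M$ which, for each $i$, is an $\ff^i$-special semimartingale with drift $K^i$. Subtracting $M_0$, we may suppose that $M_0=0$. Taking c\`adl\`ag versions, we set
\[
N^i_t=\PP(D_i\,|\,\F^i_t),\qquad \wt N^i_t=\PP(D_i\,|\,\G_t),\qquad
\wh V^i=K^i+\frac1{N^i_-}\centerdot\langle N^i,M\rangle^i ,
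\]
where $\langle N^i,M\rangle^i$ is the $\ff^i$-drift of $[N^i,M]$. The process $\wh V^i$ is used only on $D_i$, where it will be seen to be well defined. The direct sum filtration $\wh\ff$ is given by
\[
\wh\F_t=\{A\in\F:\ A\cap D_i\in\F^i_t\cap D_i\text{ for all }i\}.
\]

\begin{theorem}[{\cite[Theorem 2.3]{JLS}}]\label{hat}
Under Assumption \ref{g}, the process $M-\sum_{i=1}^k\I_{D_i}\wh V^i$ is an $\wh\ff$-local martingale.
\end{theorem}

To state the result in $\GG$, put
\[
R^i_n=\inf\{t\ge0:\wt N^i_t\le 1/n\},\qquad \Gamma^i=\bigcup_{n\ge1}\,\rrb 0,R^i_n\rrb .
\]

\begin{defi}\label{psi}
An \emph{extension} of $\wh V^i$ is a real $\GG$-predictable process, null at $0$, which equals $\wh V^i$ on $D_i$. We denote by $\psi(\wh V^i)$ any extension. A measurable process $f$ belongs to $\mathcal L^1(\psi(\wh V^i))$ if $\int_0^t\I_{\Gamma^i}|f|\,|d\psi(\wh V^i)|<\infty$ a.s.\ for every $t$, and then
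\[
f\ast\psi(\wh V^i)_t=\int_0^t\I_{\Gamma^i}\,f\,d\psi(\wh V^i).
\]
\end{defi}

Part (i) of the main theorem shows that this definition makes sense.

\begin{theorem}[{\cite[Theorems 2.4 and 2.13, Lemma 2.14]{JLS}}]\label{gde}
Under Assumption \ref{g}, the following statements hold.
\begin{itemize}
\item[(i)] Each $\wh V^i$ has an extension, which is unique on $\Gamma^i$. Stopped at any $R^i_n$, it is a process of finite variation.
\item[(ii)] Both $\wt N^i_-$ and $\wt N^i$ belong to $\mathcal L^1(\psi(\wh V^i))$. The process $\I_{D_i}\wh V^i$ has $\GG$-locally integrable variation, and its $\GG$-dual predictable projection is $\wt N^i_-\ast\psi(\wh V^i)$.
\item[(iii)] The process
\[
M-\sum_{i=1}^k\wt N^i_-\ast\psi(\wh V^i)
\]
is a $\GG$-local martingale.
\end{itemize}
\end{theorem}

\begin{rem}
Definition \ref{psi} gives the same operator as \cite{JLS}. There, $\wh V^i$ is written as a difference $\wh V_+-\wh V_-$ of increasing processes. These are extended to $\GG$-predictable increasing processes $\psi(\wh V_\pm)$ with values in $[0,\infty]$, whose measures on $(0,\infty)$ are carried by $\Gamma^i$. One then integrates against $(q^+-q^-)\,dm$, where $d\psi(\wh V_\pm)=q^\pm dm$.\footnote{Integrability is required on bounded intervals, as in \cite[Section 2.2.1]{JLS}. The integral over $\mathbb R_+$ displayed in \cite[Section 2.2.2]{JLS} has to be read in this way: for $k=1$ it is the total variation of $K^1$ on the half-line.} Lemma \ref{basic}(ii) below, applied to the indicators of $\{\psi(\wh V_\pm)=\infty\}$, shows that both processes are finite on $\Gamma^i$. Their difference, set to $0$ off $\Gamma^i$, is therefore an extension, and its measure on $\Gamma^i$ is $(q^+-q^-)\,dm$.
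\end{rem}

\subsection{Conditioning on an event}\label{cond}

This subsection involves one filtration $\hh=(\cH_t)_{t\geq0}$ and one event $D$ with $\PP(D)>0$. We call \emph{conditioned space} the set $D$ with the probability $\PP(\,\cdot\,|\,D)$ and the filtration $(\cH_t\cap D)_{t\ge0}$. This filtration is complete. It is also right-continuous, because traces commute with decreasing countable intersections of $\sigma$-algebras: if $A=A_n\cap D$ for all $n$, then $A=(\limsup_n A_n)\cap D$ (the same observation is used in \cite[Lemma 2.7]{JLS}). Stopping times and predictable processes of $\hh$ restrict to stopping times and predictable processes of the conditioned space.

We set
\[
Z_t=\PP(D\,|\,\cH_t),\qquad R_n=\inf\{t\geq 0:Z_t\le1/n\},\qquad \Gamma=\bigcup_n\,\rrb0,R_n\rrb .
\]
Since $Z_-\ge1/n$ on $\rrb0,R_n\rrb$, we can define a predictable process $\rho$ by $\rho=1/Z_-$ on $\Gamma$ and $\rho=0$ elsewhere.

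Recall from \cite[VI.43 and VI.57]{DM} that $\I_D$ and $Z$ both have predictable projection $Z_-$, and that consequently
\begin{equation}\label{proj}
\E\Big[\I_D\int_0^\infty H\,dC\Big]=\E\Big[\int_0^\infty HZ_-\,dC\Big]=\E\Big[\int_0^\infty HZ\,dC\Big]
\end{equation}
for every predictable $H\ge0$ and every predictable increasing process $C$.

\begin{lem}\label{basic}
{\rm(i)} $R_n\uparrow\infty$ a.s.\ on $D$, and $Z_t=0$ a.s.\ on $\{\sup_nR_n\le t\}$.

\noindent{\rm(ii)} Two predictable processes which agree on $D$ agree on $\Gamma$.
\end{lem}

\begin{proof}
(i) We have $\PP(D\cap\{R_n<\infty\})=\E[Z_{R_n}\I_{\{R_n<\infty\}}]\le1/n$, which gives the first claim. The event $\{\sup_nR_n\le t\}\in\cH_t$ thus meets $D$ in a null set, so $Z_t$ vanishes on it.

(ii) Let $J$ be the indicator of the set where the processes differ. As $J\I_D=0$, its predictable projection $JZ_-$ is zero too.
\end{proof}

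The next statement is the form of the Girsanov--Lenglart theorem that we need.

\begin{pro}\label{gir}
Let $X$ be an $\hh$-special semimartingale with $X_0=0$. Then $ZX$ is special. Let $B$ be its drift, and define $V=\rho\centerdot B$ on $D$. Then
\begin{itemize}
\item[(i)] $\I_\Gamma\centerdot B=B$;
\item[(ii)] $\I_DV$ has $\hh$-locally integrable variation and dual predictable projection $B$;
\item[(iii)] on the conditioned space, $X$ is a special semimartingale with drift $V$.
\end{itemize}
\end{pro}

\begin{proof}
The semimartingale $ZX$ is special because $(ZX)^*\le X^*$. On $D$, the paths of $\rho$ are bounded on compact intervals by Lemma \ref{basic}(i). Hence $V$ is a predictable process of finite variation on the conditioned space.

(i) For each $t$, $(ZX)_{t\wedge R_n}\to(ZX)_t$ a.s. This is clear if some $R_n\ge t$. Otherwise, $|(ZX)_{R_n}|\le X^*_t/n$ for all $n$, and $Z_t=0$ by Lemma \ref{basic}(i). Dominated convergence for stochastic integrals now gives $\I_\Gamma\centerdot(ZX)=ZX$. It remains to take the drift of both sides.

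(ii) Let $B_\pm$ be the positive and negative variations of $B$. Since $\rho Z_-=\I_\Gamma$, equation \eqref{proj} and (i) give
\[
\E\Big[\I_D\int_0^\infty H\rho\,dB_\pm\Big]=\E\Big[\int_0^\infty H\,dB_\pm\Big]
\]
for every predictable $H\ge0$. As $B_\pm$ are locally integrable, this proves (ii).

(iii) Let $T$ be a bounded stopping time such that $X^*_T$ and $\int_0^T|dB|$ are integrable. There is a sequence of such times increasing to infinity. The local martingale $(ZX-B)^T$ is dominated by an integrable variable. Hence, for every stopping time $S\le T$,
\[
\E[\I_DX_S]=\E[Z_SX_S]=\E[B_S]=\E[\I_DV_S],
\]
where the last equality comes from (ii). Given $s<t$ and $A\in\cH_s$, apply this to $S=T\wedge t$ and to $S=T\wedge(s\I_A+t\I_{A^c})$, and subtract:
\[
\E\big[\I_{A\cap D}\big((X-V)^T_t-(X-V)^T_s\big)\big]=0 .
\]
Thus $(X-V)^T$ is a martingale on the conditioned space.
\end{proof}

\subsection{The drift on a cell}

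We apply Proposition \ref{gir} with $\hh=\ff^i$, $D=D_i$ and $X=M$. In the formula
\[
N^iM=M_-\centerdot N^i+N^i_-\centerdot M+[N^i,M],
\]
the left-hand side and the two integrals are special. So $\langle N^i,M\rangle^i$ exists, and the $\ff^i$-drift of $N^iM$ is
\[
B^i=N^i_-\centerdot K^i+\langle N^i,M\rangle^i .
\]
On $D_i$ we have $(1/N^i_-)\centerdot B^i=\wh V^i$, and therefore
\begin{equation}\label{cell}
\wh V^i\text{ is the drift of $M$ on the conditioned space }D_i .
\end{equation}

\begin{proof}[Proof of Theorem \ref{hat}]
By \eqref{cell}, $M-\wh V^i$ has a localizing sequence $(T^i_n)_n$ on the conditioned space $D_i$. Let $T_n=T^i_n$ on $D_i$. These are $\wh\ff$-stopping times increasing to infinity. Splitting any $A\in\wh\F_s$ into the sets $A\cap D_i$ shows that $(M-\sum_i\I_{D_i}\wh V^i)^{T_n}$ is an $\wh\ff$-martingale.
\end{proof}

\subsection{The $\GG$-semimartingale decomposition}

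Let $\mathcal E(\hh)$ be the set of finite sums $H=\sum_jh_j\I_{(t_j,t_{j+1}]}$, where $t_0<t_1<\cdots$ are deterministic, $h_j$ is $\cH_{t_j}$-measurable and $|h_j|\le1$. We use the Bichteler--Dellacherie criterion \cite[VIII.80]{DM}: a c\`adl\`ag $\hh$-adapted process $X$ is an $\hh$-semimartingale if and only if, for each $t$, the set $\{(H\centerdot X)_t:H\in\mathcal E(\hh)\}$ is bounded in probability.

\begin{proof}[Proof of Theorem \ref{gde}]
\emph{Step 1: $M$ is a $\GG$-special semimartingale.} Let $H\in\mathcal E(\GG)$. By Assumption \ref{g}, each coefficient $h_j$ agrees on $D_i$ with an $\F^i_{t_j}$-measurable variable bounded by $1$. So $H$ agrees on $D_i$ with some $H^i\in\mathcal E(\ff^i)$, and
\[
\PP\big(|(H\centerdot M)_t|>c\big)\le\sum_{i=1}^k\PP\big(|(H^i\centerdot M)_t|>c\big).
\]
The right-hand side tends to $0$ as $c\to\infty$, uniformly in $H$. Thus $M$ is a $\GG$-semimartingale. It is special because $M^*$ is locally integrable in $\ff\subset\GG$.

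\emph{Step 2: the two drifts agree.} Let $\wt B^i$ be the $\GG$-drift of $\wt N^iM$. Let $\rho^i=1/\wt N^i_-$ on $\Gamma^i$ and $\rho^i=0$ elsewhere. Proposition \ref{gir}(iii), now with $\hh=\GG$, says that $\rho^i\centerdot\wt B^i$ is the drift of $M$ on the conditioned space $D_i$. By Assumption \ref{g}, this is the same filtered probability space as in \eqref{cell}. Uniqueness of the drift yields
\begin{equation}\label{key}
\wh V^i=\rho^i\centerdot\wt B^i\qquad\text{on }D_i .
\end{equation}

\emph{Step 3: conclusion.} On $\rrb0,R^i_n\rrb$ we have $\rho^i\le n$. So $\rho^i\centerdot\wt B^i$ is defined on all of $\Gamma^i$, and when stopped at $R^i_n$ it is a $\GG$-predictable process of finite variation. Set it to $0$ off $\Gamma^i$. By \eqref{key} and Lemma \ref{basic}(i) it is an extension of $\wh V^i$, and by Lemma \ref{basic}(ii) every extension agrees with it on $\Gamma^i$. This proves (i), together with the formula
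\[
d\psi(\wh V^i)=\frac{d\wt B^i}{\wt N^i_-}\qquad\text{on }\Gamma^i .
\]
By Proposition \ref{gir}(i), $d\wt B^i$ is carried by $\Gamma^i$. Hence
\begin{equation}\label{end}
\int_0^t\I_{\Gamma^i}\wt N^i_-\,|d\psi(\wh V^i)|=\int_0^t|d\wt B^i|<\infty,
\qquad \wt N^i_-\ast\psi(\wh V^i)=\wt B^i .
\end{equation}
Moreover, \eqref{proj} gives $\E\int_0^T\wt N^i\rho^i\,|d\wt B^i|=\E\int_0^T|d\wt B^i|$ for every $\GG$-stopping time $T$. By localization, $\wt N^i$ also belongs to $\mathcal L^1(\psi(\wh V^i))$. In view of \eqref{key} and \eqref{end}, the rest of (ii) is Proposition \ref{gir}(ii).

Finally, $M=\sum_i\wt N^iM$, so the $\GG$-drift of $M$ is $\sum_i\wt B^i$. With \eqref{end}, this is (iii).
\end{proof}

\begin{rem}
Step 1 is the usual argument for the theorems of Stricker and Jacod (see \cite[Chapter II]{P}), and it replaces the appeal to \cite{St} in \cite{JLS}. The Bichteler--Dellacherie criterion is only a shortcut here, as the following alternative to Step 1 shows.

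Fix $i$, and let $T_n\uparrow\infty$ be the $\ff^i$-stopping times used for $M$ in the proof of Proposition \ref{gir}(iii). For rational $q>0$, choose $A_q\in\G_q$ with $A_q\cap D_i=\{T_n<q\}\cap D_i$. Then $S_n(\omega)=\inf\{q:\omega\in A_q\}$ is a $\GG$-stopping time equal to $T_n$ on $D_i$. The process $Y=\wt N^iM^{S_n}$ satisfies $Y_t=\E[\I_{D_i}M_{t\wedge T_n}\,|\,\G_t]$. So, for $H\in\mathcal E(\GG)$,
\[
\E[(H\centerdot Y)_\infty]=\E[\I_{D_i}(H\centerdot\wh V^i)_{T_n}]\le\E\Big[\I_{D_i}\int_0^{T_n}|d\wh V^i|\Big]<\infty .
\]
Thus $Y$ is a c\`adl\`ag quasimartingale, hence a $\GG$-semimartingale \cite[Chapter III]{P}. Strictly before $U^i_n=S_n\wedge R^i_n$ we have $M=Yf(\wt N^i)$, where $f$ is any $C^2$ function equal to $1/x$ for $x\ge1/n$. So $M^{U^i_n}$ differs from a semimartingale by a single jump, and is a semimartingale. Since $M^{U\vee U'}=M^U+M^{U'}-M^{U\wedge U'}$, the same holds for $M$ stopped at $\max_iU^i_n$. These times tend to infinity, because $U^i_n\to\infty$ on $D_i$.
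\end{rem}

\section{Application to multiple random times}\label{appl}

For a vector $\bxi$ of random times, let $\ff^{\bxi}$ be the progressive enlargement
\[
\F^{\bxi}_t=\bigcap_{s>t}\big(\F_s\vee\sigma(\bxi\wedge s)\big),
\]
the minimum being taken coordinatewise. Let $\tau_1,\dots,\tau_d$ be random times with increasing re-ordering $\tau_{(1)}\le\dots\le\tau_{(d)}$. Fix $r\le d$, and let $\GG$ be the progressive enlargement with $(\tau_{(1)},\dots,\tau_{(r)})$.

We follow \cite[Section 3.2]{JLS}. For each injection $\pi$ of $\{1,\dots,r\}$ into $\{1,\dots,d\}$, put $\btau_\pi=(\tau_{\pi(1)},\dots,\tau_{\pi(r)})$ and $\ff^\pi=\ff^{\btau_\pi}$. Let $D_\pi$ be the event that $\pi$ is the first injection, in lexicographic order, for which $\btau_\pi=(\tau_{(1)},\dots,\tau_{(r)})$. We use the notation of Section \ref{main} with $\pi$ in place of $i$.

\begin{cor}[{cf.\ \cite[Lemma 3.6]{JLS}}]
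Suppose that the $\ff$-local martingale $M$ is an $\ff^\pi$-semimartingale for every $\pi$. Then it is a $\GG$-special semimartingale with drift $\sum_\pi\wt N^\pi_-\ast\psi(\wh V^\pi)$.

Suppose in addition that $\wh V^\pi=\alpha^\pi\centerdot C$ on $D_\pi$, where $C$ is an $\ff$-predictable increasing process and the $\alpha^\pi$ are $\GG$-predictable. Then this drift equals
\[
\Big(\sum_\pi\wt N^\pi_-\alpha^\pi\Big)\centerdot C .
\]
\end{cor}

\begin{proof}
By Proposition \ref{special}, $M$ is special in each $\ff^\pi$. If $\bxi=\bxi'$ on an event $D$, then $\F_s\vee\sigma(\bxi\wedge s)$ and $\F_s\vee\sigma(\bxi'\wedge s)$ have the same trace on $D$. Traces commute with decreasing countable intersections, so Assumption \ref{g} holds for the partition $(D_\pi)$. Theorem \ref{gde}(iii) gives the first claim.

By \eqref{proj}, applied to the positive and negative parts of $\alpha^\pi$, the $\GG$-dual predictable projection of $\I_{D_\pi}\wh V^\pi$ is $(\wt N^\pi_-\alpha^\pi)\centerdot C$. Theorem \ref{gde}(ii) gives the second claim.
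\end{proof}

\begin{thebibliography}{99}

\bibitem{DM} Dellacherie, C. and Meyer, P.A.: {\it Probabilit\'es et potentiel}, Chapitres V--VIII. Hermann, Paris, 1980.

\bibitem{JS} Jacod, J. and Shiryaev, A.N.: {\it Limit Theorems for Stochastic Processes}. 2nd edition, Springer, Berlin, 2003.

\bibitem{JLS} Jeanblanc, M., Li, L. and Song, S.: An enlargement of filtration formula with application to progressive enlargement with multiple random times. arXiv:1402.3278, 2014.

\bibitem{JLS2} Jeanblanc, M., Li, L. and Song, S.: An enlargement of filtration formula with applications to multiple non-ordered default times. {\it Finance and Stochastics} 22 (2018), 205--240.

\bibitem{K} Kardaras, C.: On the stochastic behaviour of optional processes up to random times. {\it Annals of Applied Probability} 25 (2015), 429--464.

\bibitem{L} Lenglart, E.: Transformation des martingales locales par changement absolument continu de probabilit\'es. {\it Z. Wahrscheinlichkeitstheorie verw. Gebiete} 39 (1977), 65--70.

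\bibitem{M} Meyer, P.A.: Sur un th\'eor\`eme de J. Jacod. In: {\it S\'eminaire de Probabilit\'es XII, Lecture Notes in Mathematics 649}. Springer, 1978, pp. 57--60.

\bibitem{P} Protter, P.: {\it Stochastic Integration and Differential Equations}. 2nd edition, Springer, Berlin, 2004.

\bibitem{S} Song, S.: Local solution method for the problem of enlargement of filtration. arXiv:1302.2862, 2013.

\bibitem{St} Stricker, C.: Quasimartingales, martingales locales, semimartingales et filtration naturelle. {\it Z. Wahrscheinlichkeitstheorie verw. Gebiete} 39 (1977), 55--63.

\bibitem{Y} Yoeurp, Ch.: Th\'eor\`eme de Girsanov g\'en\'eralis\'e et grossissement d'une filtration. In: {\it Grossissements de filtrations: exemples et applications, Lecture Notes in Mathematics 1118}. Springer, 1985, pp. 172--196.

\end{thebibliography}
\end{document}
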